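\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\usepackage[colorlinks,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newcommand{\F}{\text{F}}
\newcommand{\B}{\text{B}}
\newcommand{\ptr}{p^{\text{tr}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Nonautonomous limit of quantum fluctuation theorems for autonomous inclusive work}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluctuation theorems for autonomous work contain an entropy change $\Delta\phi$ of the work source. For a heavy classical source this term disappears, leaving the Jarzynski and Crooks relations. The existing quantum theorems for inclusive work lack such a limit, and the failure has been attributed to noncommutativity. Here, we show that the limit can be reached, and we determine how fast. We derive exact Jarzynski-type and Crooks-type relations for a general measurement of the source, allowing noncommuting couplings, continuous coordinates, and a strongly coupled bath. For coherent-state measurements, we prove that they reduce to the nonautonomous relations, with explicit error bounds that include the backaction. We then prove a converse. For any preparation and any fixed measurement of a freely evolving source with energy spread $\Delta E$ and time resolution $\Delta t$, the time-averaged entropy change is at least of order $\hbar/(\Delta E\Delta t)$. Coherent states attain this order. For $N$ atoms whose collective spin has relative spread $s$, the smallest entropy change scales as $1/(Ns^{2})$, and in the Dicke model the nonautonomous limit is attainable if and only if $Ns^{2}\to\infty$ as $s\to0$.
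\end{abstract}

\maketitle

\section{Introduction}

When a system at inverse temperature $\beta$ is driven by a prescribed protocol, the work $w$ and the free energy difference $\Delta F$ obey the Jarzynski equality $\av{e^{-\beta w}}=e^{-\beta\Delta F}$~\cite{Jarzynski1997} and the Crooks relation $P^{\F}(w)/P^{\B}(-w)=e^{\beta(w-\Delta F)}$~\cite{Crooks1999}, which compares the forward (F) and backward (B) processes. Both hold for quantum systems if work is defined by two energy measurements~\cite{Kurchan2000,Tasaki2000,Campisi2011}. In an \textit{autonomous} machine, the protocol is replaced by a dynamical work source on which the system acts back. Jarzynski, Deffner, and Rahav~\cite{JDR2025} showed that a classical machine of this kind satisfies
\begin{equation}
\label{eq:JDR}
\av{e^{-\beta w+\beta\Delta F_S-\Delta\phi}}=1 ,
\end{equation}
where $\Delta\phi$ is the stochastic entropy change of the source and the free energy change $\Delta F_S$ fluctuates with the source coordinate. As the inertia of the source grows, Eq.~\ref{eq:JDR} turns into the Jarzynski equality.

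Zhao and Quan~\cite{ZhaoQuan2026} recently obtained a quantum version of Eq.~\ref{eq:JDR} for inclusive work, in which the interaction energy is assigned to the system~\cite{Jarzynski2007}. They couple the system to one discrete observable of the source and measure that observable projectively. Its distribution spreads even without backaction, so $\Delta\phi$ does not vanish. They concluded that noncommutativity obstructs the nonautonomous limit for inclusive work, and recovered the usual relations only through a mean-field factorization in which the source is not measured. They also left continuous observables and strong system-bath coupling as open problems.

Other quantum treatments of the work source address different questions. They include Crooks-type relations for a battery that is decoupled at the beginning and the end~\cite{Aberg2018,Holmes2019}, work read from the energy of a dynamical agent~\cite{CohenImry2012,Monsel2018,Han2024}, control by finite clocks~\cite{Woods2019}, and work operators generated by clocks~\cite{Cepollaro2026,Peng2026}. To our knowledge, two questions have remained open. Is there an exact quantum form of Eq.~\ref{eq:JDR} whose three terms converge to their nonautonomous values for an ordinary source, such as a large spin or a heavy particle? And how small can $\Delta\phi$ be made by the best measurement?

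In this work, we answer the first question affirmatively and the second up to a constant factor. We formulate fluctuation theorems for a general measurement of the source, which contain those of Ref.~\cite{ZhaoQuan2026} as a special case. We prove that they have the nonautonomous limit when the source is measured in phase space and is prepared with a width that is macroscopically small but large compared with a coherent state (Eqs.~\ref{eq:bound-w}--\ref{eq:bound-mean}). We then prove a lower bound on $\av{\Delta\phi}$ that holds for all preparations and all fixed measurements (Eq.~\ref{eq:lower}). For the atomic source of Ref.~\cite{ZhaoQuan2026}, the two bounds have the same scaling (Eq.~\ref{eq:optimal}). All results are analytical.

\section{General Framework}

We consider a work source $R$ and a system $S$ with the time-independent Hamiltonian
\begin{equation}
\label{eq:H}
\hat H_{\text{tot}}=\hat H_R^0+\hat H_S^0+\sum_k\hat A_k\otimes\hat V_k .
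\end{equation}
The source observables $\hat A_k$ need not commute and may have continuous spectra. We write $\hat U=e^{-i\hat H_{\text{tot}}\tau/\hbar}$ and $\hat U_R(t)=e^{-i\hat H_R^0t/\hbar}$.

A measurement of the source is described by density operators $\hat\Pi_x$ and a measure $\mu$ such that
\begin{equation}
\label{eq:POVM}
\int d\mu(x)\,\hat\Pi_x=\hat I_R,\qquad \Tr\hat\Pi_x=1 .
\end{equation}
Any generalized measurement whose elements have finite trace takes this form after normalization. Probability densities always refer to $\mu$. The outcome $x$ fixes the control parameters $a_k(x)\equiv\Tr\{\hat\Pi_x\hat A_k\}$ and the conditional Hamiltonian
\begin{equation}
\hat H_S(x)\equiv\hat H_S^0+\sum_k a_k(x)\hat V_k ,
\end{equation}
with eigenstates $\ket{E_n^x}$, free energy $F_S(x)$, and Gibbs state $\hat\gamma_x=e^{-\beta[\hat H_S(x)-F_S(x)]}$.

The forward process starts with the source in the state $\hat\Pi_x$ and the system in the state $\hat\gamma_x$. The label $x$ has density $p(x)$ and is the record of a preparation or of a first measurement of the source. We measure $\hat H_S(x)$ and let the composite evolve for a time $\tau$. We then measure the source, obtaining $x'$, and finally measure $\hat H_S(x')$. The record $\Gamma=(x,n;x',m)$ has the density
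\begin{equation}
\label{eq:PF}
P^{\F}[\Gamma]=p(x)\,e^{-\beta[E_n^x-F_S(x)]}\,\mathcal T[\Gamma],
\end{equation}
where $\mathcal T[\Gamma]\equiv\Tr\{\hat\Pi^{x'}_m\hat U\hat\Pi^x_n\hat U^\dagger\}$ and $\hat\Pi_n^x\equiv\hat\Pi_x\otimes\ket{E_n^x}\bra{E_n^x}$.

The backward process starts from a label $x'$ with density $\ptr(x')$. All its states and measurements are conjugated by the antiunitary time-reversal operator $\hat\Theta$, and it evolves with $\hat\Theta\hat U^\dagger\hat\Theta^\dagger$. The reversed record $\tilde\Gamma$ thus has the transition density $\Tr\{\hat\Pi^{x}_n\hat U^\dagger\hat\Pi^{x'}_m\hat U\}^{*}=\mathcal T[\Gamma]$, so that
\begin{equation}
\label{eq:PB}
P^{\B}[\tilde\Gamma]=\ptr(x')\,e^{-\beta[E_m^{x'}-F_S(x')]}\,\mathcal T[\Gamma].
\end{equation}
Both densities are normalized by Eq.~\ref{eq:POVM}. Their ratio is
\begin{equation}
\label{eq:R}
R[\Gamma]\equiv\ln\frac{P^{\F}[\Gamma]}{P^{\B}[\tilde\Gamma]}=\beta w-\beta\Delta F_S+\Delta\phi ,
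\end{equation}
with $w\equiv E_m^{x'}-E_n^x$, $\Delta F_S\equiv F_S(x')-F_S(x)$, and $\Delta\phi\equiv\ln p(x)-\ln\ptr(x')$. Summing over records with a given value of $R$, as is standard~\cite{Seifert2005,Strasberg2021}, gives
\begin{equation}
\label{eq:FT}
\frac{P^{\F}(R)}{P^{\B}(-R)}=e^{R},\qquad \av{e^{-R}}_{\F}=1 .
\end{equation}
For the second relation we assume $p>0$, so that every backward record has a forward partner. If there is one coupling and the $\hat\Pi_x$ project onto the eigenstates of $\hat A_1$, Eq.~\ref{eq:FT} is the result of Ref.~\cite{ZhaoQuan2026}.

The quantity $w$ estimates the inclusive work in the following sense. The mean of $E_n^x$ is exactly the initial expectation value of $\hat H_{\text{tot}}-\hat H_R^0$. The mean of $E_m^{x'}$ is the final expectation value of the same operator with $\hat A_k$ replaced by $\int d\mu\,a_k(x)\hat\Pi_x$. For the particle treated below this replacement changes nothing, and $\av{w}_\F$ equals the mean energy lost by the source during the evolution. For $N$ atoms it multiplies the interaction term by $N/(N+2)$.

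A heat bath, coupled to $S$ with any strength, can be included in $\hat H_S^0$ as in Ref.~\cite{Campisi2009}. The energy measurements then act jointly on the system and the bath. The free energy of the bare bath cancels in $\Delta F_S$, which becomes the change of the mean-force free energy, and Eq.~\ref{eq:FT} remains exact.

\section{Recovering the Nonautonomous Limit With Coherent States}
\label{sec:limit}

We now take $\hat\Pi_x=\ket{x}\bra{x}$ to be coherent states~\cite{Lieb1973,Hepp1974}. Their labels form a phase space with a distance $d$, on which the free classical source defines a $\mu$-preserving flow $x\mapsto x_t$. Each point $x$ launches a prescribed protocol $\hat H_S(x_t)$ with evolution operator $\hat U_x(t)$. The nonautonomous work of this protocol has the generating function~\cite{Campisi2011}
\begin{equation}
\label{eq:Gx}
G_x(u)=\Tr\{\hat U_x^\dagger(\tau)e^{iu\hat H_S(x_\tau)}\hat U_x(\tau)e^{-iu\hat H_S(x)}\hat\gamma_x\}.
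\end{equation}

We require three conditions, for all $x$, $y$, and $|t|\le\tau$.

(i) The classical motion is regular: $|a(x)-a(y)|\le d(x,y)$ and $d(x_t,y_t)\le L\,d(x,y)$.

(ii) Free wave packets follow it within a width $\epsilon$:
\begin{align}
&\sum_k\big\|[\hat A_k-a_k(x_t)]\hat U_R(t)\ket{x}\big\|^2\le\epsilon^2,\label{eq:width1}\\
&\int d\mu(y)\,|\langle y|\hat U_R(t)|x\rangle|^2\,d(y,x_t)^2\le\epsilon^2 .\label{eq:width2}
\end{align}

(iii) The forces are finite: $\sum_k\av{\hat V_k^2}\le v^2$ in the state obtained from $\hat\gamma_x$ by the unitary $e^{iu\hat H_S(x_t)}\hat U_x(t)$, for every real $u$. For bounded $\hat V_k$ this is automatic, whatever the size of the system or its bath.

We also let $\epsilon'$ bound the root mean square of $d(x',x_\tau)$ in the exact forward process and of $d(x,x'_{-\tau})$ in the exact backward process. Appendix~\ref{app:examples} verifies these conditions for two sources. A particle of mass $M$, in a potential that need not be harmonic, has $\epsilon,\epsilon'=O(M^{-1/2})$. An ensemble of $N$ atoms has $\epsilon,\epsilon'=O(N^{-1/2})$.

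We prepare the source around a point $\bar x$ with a width $\sigma$ that is chosen independently of $\epsilon$:
\begin{equation}
\label{eq:p}
\Big|\ln\frac{p(x)}{p(y)}\Big|\le\frac{d(x,y)}{\sigma},\qquad \av{d(x,\bar x)^2}_\F\le9\sigma^2 .
\end{equation}
For both sources, $p\propto e^{-d(x,\bar x)/\sigma}$ is admissible. For the backward process we first take the transported density $\ptr(x')=p(x'_{-\tau})$. Define $\Delta F\equiv F_S(\bar x_\tau)-F_S(\bar x)$ and
\begin{equation}
\delta\equiv\frac{v\tau\epsilon}{\hbar},\qquad\eta\equiv\frac{L\epsilon}{\sigma},\qquad\eta'\equiv\frac{L\epsilon'}{\sigma}.
\end{equation}
Our first main result, proved in Appendix~\ref{app:upper}, is that the exact coupled dynamics satisfies
\begin{align}
&|\av{e^{iuw}}_\F-G_{\bar x}(u)|\le v(2\epsilon+6L\sigma)\Big(\beta+\frac{\tau}{\hbar}+|u|\Big),\label{eq:bound-w}\\
&\av{|\Delta F_S-\Delta F|}_\F\le v(\epsilon'+6L\sigma),\label{eq:bound-F}\\
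&\av{\Delta\phi^2}_\F\le\eta'^2,\label{eq:bound-phi}\\
&|\av{\Delta\phi}_\F|\le\eta^2+\delta(\eta+\eta') .\label{eq:bound-mean}
\end{align}

Let the source grow, with $v$, $L$, $\tau$, and the protocol $\hat H_S(\bar x_t)$ fixed, in such a way that
\begin{equation}
\label{eq:regime}
\sigma\to0,\qquad \epsilon/\sigma\to0,\qquad\epsilon'/\sigma\to0 .
\end{equation}
By L\'evy's continuity theorem, the distribution of $w$ converges to the two-point-measurement work distribution of that protocol. At the same time, $\Delta F_S\to\Delta F$ and $\Delta\phi\to0$ in probability. Hence $R$ converges in distribution to the nonautonomous quantity $\beta(w-\Delta F)$, and likewise in the backward process. Integrating the first relation in Eq.~\ref{eq:FT} against continuous functions of compact support and passing to the limit, we find that the limiting distributions obey
\begin{equation}
\label{eq:limit}
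\frac{P^{\F}(w)}{P^{\B}(-w)}=e^{\beta(w-\Delta F)},\qquad\av{e^{-\beta w}}_\F=e^{-\beta\Delta F}.
\end{equation}
The autonomous theorems therefore reduce to the nonautonomous ones term by term, without any factorization being assumed.

In Ref.~\cite{ZhaoQuan2026}, $\ptr$ is instead the density $q$ of the final outcome $x'$ of the forward process. This choice can only lower $\av{\Delta\phi}_\F$, and $\Delta\phi$ still vanishes in probability (Appendix~\ref{app:phi}). The reduction to Eq.~\ref{eq:limit} is unchanged.

Equation~\ref{eq:regime} has a simple meaning. A wave packet and its readout blur the source over a distance $\epsilon$. This changes the entropy appreciably only if $p$ varies on that scale. A definite control parameter requires only that $\sigma$ be macroscopically small. A large source leaves room for both requirements.

\section{Demonstration With the Dicke Model}
\label{sec:Dicke}

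We use the example of Ref.~\cite{ZhaoQuan2026}, in which $N$ two-level atoms drive a field mode $\hat b$:
\begin{equation}
\label{eq:Dicke}
\hat H_{\text{tot}}=\hbar\omega_z\hat J_z+\hbar\omega_c\hat b^\dagger\hat b+\hbar g\,\frac{\hat J_x}{J}\,(\hat b+\hat b^\dagger).
\end{equation}
Here $\hat{\mathbf J}$ is a dimensionless spin of size $J=N/2$, and $g=\lambda\sqrt N$ in terms of the usual Dicke coupling $\lambda$. The backaction becomes negligible as $N\to\infty$ at fixed $g$, which is the regime in which the obstruction was reported.

We set $(\hat A_1,\hat A_2,\hat A_3)=\hat{\mathbf J}/J$ and use spin coherent states, labeled by unit vectors $x$, with $d(x,y)=|x-y|$. Appendix~\ref{app:spin} gives $L=1$ and
\begin{align}
&\epsilon=\frac{2}{\sqrt N},\qquad\epsilon'=\epsilon\Big(1+\frac{2v\tau}{\hbar}\Big),\label{eq:eps-spin}\\
&v^2=\hbar^2g^2\Big[2\bar n+1+4g^2\Big(\tau+\frac{3}{\omega_c}\Big)^2\Big],\label{eq:v}
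\end{align}
where $\bar n=(e^{\beta\hbar\omega_c}-1)^{-1}$. The field is not truncated. Equation~\ref{eq:bound-mean} becomes
\begin{equation}
\label{eq:Dicke-mean}
|\av{\Delta\phi}_\F|\le\frac{4}{N\sigma^2}\Big[1+2\sigma\frac{v\tau}{\hbar}\Big(1+\frac{v\tau}{\hbar}\Big)\Big],
\end{equation}
so the backaction corrects the bound only at relative order $\sigma$. For $\sigma=N^{-1/4}$, both $\av{\Delta\phi}_\F$ and the variance of the control parameter are $O(N^{-1/2})$.

If the atoms point initially along $\bar x=(-1,0,0)$, the limiting protocol is $a_1(\bar x_t)=-\cos\omega_zt$, and $\Delta F=(\hbar g^2/\omega_c)\sin^2\omega_z\tau$. The autonomous work statistics converge to the known result for a forced oscillator~\cite{Talkner2008},
\begin{align}
\ln G_{\bar x}(u)=iu\Delta F+|\zeta|^2\big[&(\bar n+1)(e^{iu\hbar\omega_c}-1)\nonumber\\
&+\bar n(e^{-iu\hbar\omega_c}-1)\big],
\end{align}
with $\zeta=(g\omega_z/\omega_c)\int_0^\tau e^{i\omega_ct}\sin(\omega_zt)\,dt$.

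Since $w$ is unbounded, convergence in distribution does not by itself control its exponential average at large $N$. Appendix~\ref{app:UI} supplies the required tail estimate and shows that
\begin{equation}
\label{eq:Dicke-Jar}
\lim_{N\to\infty}\av{e^{-\beta w}}_\F=e^{-\beta\Delta F}
\end{equation}
in the regime of Eq.~\ref{eq:regime}. The source terms may thus be dropped inside the average.

\section{Quantum Bound on the Approach to the Nonautonomous Limit}
\label{sec:lower}

\subsection{A Bound for Every Measurement}

We next ask whether another measurement or preparation could do much better. To isolate the effect of noncommutativity, we set the backaction to zero. The pair $(x,x')$ then has the density $p(x)\mathcal T_0(x',x)$, where
\begin{equation}
\mathcal T_0(x',x)\equiv\Tr\{\hat\Pi_{x'}\hat U_R(\tau)\hat\Pi_x\hat U_R^\dagger(\tau)\},
\end{equation}
and we denote its averages by $\av{\cdot}_0$. The Hamiltonian $\hat H_R^0$, the family in Eq.~\ref{eq:POVM}, and the densities $p$ and $\ptr$ are now arbitrary, and $\ptr$ may depend on $\tau$. We assume only that the preparation and the measurement are the same for all durations $\tau$.

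Let $\Delta E<\infty$ be the standard deviation of $\hat H_R^0$ in the source state $\hat\rho_R=\int d\mu\,p(x)\hat\Pi_x$. We say that the source resolves the time $\Delta t$ if some observable $\hat O$, such as a control parameter, has a changing mean that satisfies
\begin{equation}
\label{eq:resolve}
|\av{\hat O}_{t+\Delta t}-\av{\hat O}_t|\ge2(\Delta O_{t+\Delta t}+\Delta O_t)
\end{equation}
at some time $t$. Here $\Delta O_t$ is the standard deviation in the freely evolving state. Our second main result is that, for every $T>0$,
\begin{align}
\frac1T\int_0^T\av{\Delta\phi}_0\,d\tau&\ge\frac2T\int_0^T\big[1-\av{e^{-\Delta\phi/2}}_0\big]d\tau\nonumber\\
&\ge\frac{\hbar}{20\pi\,\Delta E\,\Delta t}\bigg(1-\sqrt{\frac{26\,\Delta t}{T}}\bigg).\label{eq:lower}
\end{align}

The proof is given in Appendix~\ref{app:lower}. Its idea is that a small $\Delta\phi$ at all times would make a single measurement nearly diagonalize every Fourier component of $\sqrt{\hat\rho_R(t)}$. A component of nonzero frequency shifts the energy in one direction only, and such an operator cannot be diagonalized by any measurement.

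Neither the fixed measurement nor the time average can be omitted. A basis that is rotated along with the source gives $\Delta\phi=0$, at the price of an externally prescribed time dependence of the apparatus. A projective measurement gives $\Delta\phi=0$ at the isolated times when a periodic source recurs. A stationary source has no finite $\Delta t$ and escapes the bound, in agreement with the result of Ref.~\cite{ZhaoQuan2026} for exclusive work.

The closest earlier result is due to Janzing and Beth~\cite{Janzing2003}. They showed that a measurement of time with resolution $\Delta t$, on a system of energy bandwidth $\Delta E$, generates on average a von Neumann entropy of at least $\frac12(\hbar/\Delta E\Delta t)^2$. Equation~\ref{eq:lower} concerns a different entropy, needs only a finite energy variance, and is linear in $\hbar/\Delta E\Delta t$. As we now show, the linear dependence is the correct one for $\Delta\phi$.

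\subsection{Optimal Scaling for the Atomic Source}

Suppose that the atoms of Eq.~\ref{eq:Dicke} have relative spread at most $s\ll1$ and a macroscopic precessing component:
\begin{equation}
\label{eq:spread}
\sum_{k=1}^3(\Delta A_k)^2\le s^2,\qquad \ell\equiv\sqrt{\av{\hat A_1}^2+\av{\hat A_2}^2}\ge\frac12 .
\end{equation}
Both conditions are preserved by free precession, and $\Delta E\le\hbar\omega_zNs/2$. In a time $\Delta t$ the mean of $\hat{\mathbf J}/J$ is displaced by $2\ell\sin(\omega_z\Delta t/2)$. Taking $\hat O$ to be the component along this displacement, Eq.~\ref{eq:resolve} holds with $\omega_z\Delta t=2\arcsin4s$.

Let $\mathcal C(N,s)$ be the infimum of the period average of $\av{\Delta\phi}_0$ over all measurements, all $\ptr$, and all preparations obeying Eq.~\ref{eq:spread}. Equation~\ref{eq:lower} with $T=2\pi/\omega_z$ bounds it from below. For an upper bound, we use coherent states with $\bar x$ on the equator and $\sigma^2=s^2/10$. They have $\av{|\hat{\mathbf J}/J-\bar x|^2}\le1/J+9\sigma^2$, which is at most $s^2$ when $Ns^2\ge20$, so Eq.~\ref{eq:spread} holds. Equation~\ref{eq:Dicke-mean} with $v=0$ then gives
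\begin{equation}
\label{eq:optimal}
\frac{1-O(\sqrt s)}{80\pi\,Ns^2}\le\mathcal C(N,s)\le\frac{40}{Ns^2},
\end{equation}
where the restriction $Ns^2\ge20$ applies to the upper bound only. Coherent states are thus optimal up to a constant factor. In particular, the entropy change and the variance $s^2$ cannot both vanish faster than $N^{-1/2}$, the rate obtained in Sec.~\ref{sec:Dicke}.

The resulting threshold holds with backaction as well. Consider the exact dynamics of Eq.~\ref{eq:Dicke} as $N\to\infty$ and $s\to0$. A scheme that obeys Eq.~\ref{eq:spread} and has $\Delta\phi\to0$ in probability for every $\tau$ exists if and only if
\begin{equation}
\label{eq:iff}
Ns^2\to\infty .
\end{equation}
Sufficiency follows from Eq.~\ref{eq:bound-phi}, and necessity is shown in Appendix~\ref{app:necessity}. The state used to illustrate the obstruction in Ref.~\cite{ZhaoQuan2026} is the lowest eigenstate of $\hat J_x$, for which $Ns^2=2$. For that state no fixed measurement can remove $\Delta\phi$. The limit is restored by measuring in phase space and also preparing the source less sharply.

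\section{Discussion}

We have obtained exact quantum fluctuation theorems for autonomous inclusive work that reduce to the Jarzynski and Crooks relations for a large work source. Noncommutativity does not forbid this reduction, but it limits its speed. Any fixed measurement leaves a time-averaged entropy change of order $\hbar/(\Delta E\Delta t)$ or more, and for a large spin the coherent-state measurement attains this order.

Three limitations suggest further work. (i) The constants in Eqs.~\ref{eq:lower} and \ref{eq:optimal} are not optimized, and the best measurement at the level of the prefactor is unknown. (ii) The quantitative lower bound is proved for a freely evolving source. With backaction we have established the upper bounds and the threshold in Eq.~\ref{eq:iff}, but not a matching rate. (iii) Our limit is taken at fixed $\tau$. For an unstable source the constant $L$ grows exponentially, and the estimates then cover only times logarithmic in the size of the source.

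\onecolumngrid
\appendix

\section{Derivation of the error bounds}
\label{app:upper}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. If $\hat U_1$ and $\hat U_2$ are generated by $\hat H_1$ and $\hat H_2$, differentiating $\hat U_1^\dagger\hat U_2$ gives Duhamel's inequality,
\begin{equation}
\label{eq:Duhamel}
\|[\hat U_1(\tau)-\hat U_2(\tau)]\psi\|\le\frac1\hbar\int_0^\tau\|[\hat H_1(t)-\hat H_2(t)]\hat U_2(t)\psi\|\,dt ,
\end{equation}
where $\psi$ is a vector or a Hilbert--Schmidt operator. Conditions (i) and (iii) and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:force}
\|[\hat H_S(x)-\hat H_S(y)]\hat X\|_2\le v\,d(x,y)
\end{equation}
whenever $\hat X\hat X^\dagger$ is one of the states in condition (iii).

\subsection{Comparison with a freely evolving source}
\label{app:compare}

For given $(x,n)$, let $\Psi_{xn}=\hat U(\ket{x}\otimes\ket{E_n^x})$ and $\Psi^0_{xn}=\hat U_R(\tau)\ket{x}\otimes\hat U_x(\tau)\ket{E_n^x}$. The two generators differ by $\sum_k[\hat A_k-a_k(x_t)]\otimes\hat V_k$. Equations~\ref{eq:Duhamel} and \ref{eq:width1} therefore yield
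\begin{equation}
\|\Psi_{xn}-\Psi_{xn}^0\|\le\frac\epsilon\hbar\int_0^\tau\Big[\sum_k\|\hat V_k\hat U_x(t)\ket{E_n^x}\|^2\Big]^{1/2}dt .
\end{equation}
By Minkowski's inequality and condition (iii), the root mean square of the right-hand side over the Gibbs weights of $n$ is at most $\delta$.

Let $P^0[\Gamma]$ be the density obtained by performing the final measurements on $\Psi^0_{xn}$ instead of $\Psi_{xn}$. Its marginal on $(x,x')$ is $p(x)\mathcal T_0(x',x)$ with $\mathcal T_0=|\langle x'|\hat U_R(\tau)|x\rangle|^2$, and we denote its averages by $\av{\cdot}_0$. The vectors $\ket{x'}\otimes|E_m^{x'}\rangle$ resolve the identity, so
\begin{equation}
\label{eq:Hellinger}
\sum_\Gamma\Big(\sqrt{P^\F[\Gamma]}-\sqrt{P^0[\Gamma]}\Big)^2\le\av{\|\Psi_{xn}-\Psi^0_{xn}\|^2}_\F\le\delta^2 ,
\end{equation}
where the sum includes the integrals over $x$ and $x'$. Factorizing $P^\F-P^0$ as a difference of squares, we obtain, for any function $f$ of the record,
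\begin{equation}
\label{eq:transfer}
|\av{f}_\F-\av{f}_0|\le\delta\big(\av{|f|^2}_\F^{1/2}+\av{|f|^2}_0^{1/2}\big).
\end{equation}

\subsection{Work and free energy}

Equation~\ref{eq:transfer} gives $|\av{e^{iuw}}_\F-\av{e^{iuw}}_0|\le2\delta$. The quantity $\av{e^{iuw}}_0$ is the average over $p\mathcal T_0$ of the trace in Eq.~\ref{eq:Gx}, with $\hat H_S(x')$ in place of $\hat H_S(x_\tau)$. By Eqs.~\ref{eq:Duhamel} and \ref{eq:force}, this replacement changes the trace by at most $|u|v\,d(x',x_\tau)$. With Eq.~\ref{eq:width2},
\begin{equation}
\label{eq:step1}
\Big|\av{e^{iuw}}_\F-\int d\mu\,p(x)G_x(u)\Big|\le2\delta+|u|v\epsilon .
\end{equation}

To compare $G_x$ with $G_{\bar x}$, put $d=d(x,\bar x)$ and $\kappa=\|\sqrt{\hat\gamma_x}-\sqrt{\hat\gamma_{\bar x}}\|_2$. The relative entropy obeys $D(\hat\rho\|\hat\rho')\ge-2\ln\Tr\{\sqrt{\hat\rho}\sqrt{\hat\rho'}\}\ge\|\sqrt{\hat\rho}-\sqrt{\hat\rho'}\|_2^2$. Hence
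\begin{equation}
2\kappa^2\le D(\hat\gamma_x\|\hat\gamma_{\bar x})+D(\hat\gamma_{\bar x}\|\hat\gamma_x)=\beta\Tr\{(\hat\gamma_x-\hat\gamma_{\bar x})[\hat H_S(\bar x)-\hat H_S(x)]\}\le2\beta v\,d\,\kappa .
\end{equation}
The last step uses Eq.~\ref{eq:force} and $\hat\gamma_x-\hat\gamma_{\bar x}=(\sqrt{\hat\gamma_x}-\sqrt{\hat\gamma_{\bar x}})\sqrt{\hat\gamma_x}+\sqrt{\hat\gamma_{\bar x}}(\sqrt{\hat\gamma_x}-\sqrt{\hat\gamma_{\bar x}})$. The same identity gives $\|\hat\gamma_x-\hat\gamma_{\bar x}\|_1\le2\kappa\le2\beta vd$. Up to this error, $G_x(u)$ is the Hilbert--Schmidt inner product of
\begin{equation}
\hat U_x(\tau)\sqrt{\hat\gamma_{\bar x}}\qquad\text{and}\qquad e^{iu\hat H_S(x_\tau)}\hat U_x(\tau)e^{-iu\hat H_S(x)}\sqrt{\hat\gamma_{\bar x}} .
\end{equation}
We replace $x$ by $\bar x$ in one unitary at a time, from right to left, so that Eq.~\ref{eq:force} applies at every step. Each $\hat U_x$ costs $vL\tau d/\hbar$, and the two exponentials cost $|u|vd$ and $|u|vLd$. Since $L\ge1$,
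\begin{equation}
|G_x(u)-G_{\bar x}(u)|\le2Lv\,d(x,\bar x)\,(\beta+\tau/\hbar+|u|).
\end{equation}
Averaging with $\av{d(x,\bar x)}_\F\le3\sigma$ and adding Eq.~\ref{eq:step1} proves Eq.~\ref{eq:bound-w}.

The Bogoliubov inequality $F_S(y)-F_S(x)\le\Tr\{\hat\gamma_x[\hat H_S(y)-\hat H_S(x)]\}$, used in both directions, gives $|F_S(x)-F_S(y)|\le v\,d(x,y)$. Therefore $|\Delta F_S-\Delta F|\le v[d(x',x_\tau)+(1+L)d(x,\bar x)]$, whose average gives Eq.~\ref{eq:bound-F}.

\subsection{Entropy change of the work source}
\label{app:phi}

For $\ptr(x')=p(x'_{-\tau})$, Eq.~\ref{eq:p} and condition (i) imply
\begin{equation}
\label{eq:phi-d}
|\Delta\phi|\le\frac{d(x,x'_{-\tau})}{\sigma}\le\frac{L\,d(x_\tau,x')}{\sigma}.
\end{equation}
This proves Eq.~\ref{eq:bound-phi}, and with Eq.~\ref{eq:width2} it gives $\av{\Delta\phi^2}_0\le\eta^2$. Since $pe^{-\Delta\phi}=\ptr$, the first inequality in Eq.~\ref{eq:phi-d} and Eq.~\ref{eq:width2} at $t=-\tau$ give $\av{\Delta\phi^2e^{-\Delta\phi}}_0\le\eta^2$. We also have $\av{e^{-\Delta\phi}}_0=1$. Taylor's theorem gives $0\le z+e^{-z}-1\le\frac12z^2(1+e^{-z})$ for real $z$. Setting $z=\Delta\phi$ and averaging, we find $0\le\av{\Delta\phi}_0\le\eta^2$. Equation~\ref{eq:transfer} with $f=\Delta\phi$ then proves Eq.~\ref{eq:bound-mean}.

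Equation~\ref{eq:PB} has the form of a forward process with $\tau\to-\tau$, started from a density whose mean square distance from $\bar x_\tau$ is at most $9L^2\sigma^2$. Equations~\ref{eq:bound-w} and \ref{eq:bound-F} therefore hold for the backward process with $\sigma$ replaced by $L\sigma$. Equation~\ref{eq:phi-d} gives $\av{\Delta\phi^2}_\B\le\eta'^2$.

Finally, let $q$ and $q_0$ be the marginals of $P^\F$ and $P^0$ on $x'$. Equation~\ref{eq:transfer} gives $\|q-q_0\|_1\le2\delta$. Since $\int d\mu(x)\mathcal T_0=1$,
\begin{equation}
\|q_0-\ptr\|_1\le\av{|1-e^{-\Delta\phi}|}_0=2\av{\max(1-e^{-\Delta\phi},0)}_0\le2\av{|\Delta\phi|}_0\le2\eta .
\end{equation}
Using $q$ in place of $\ptr$ adds $\ln(\ptr/q)$ to $\Delta\phi$. This term has mean $-D(q\|\ptr)\le0$. It vanishes in probability because $\int d\mu\,q\,|\ptr/q-1|\le2\delta+2\eta$. The distribution of backward records also changes by at most $2\delta+2\eta$ in the $L^1$ norm, so the limit is the same.

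\section{Verification of the conditions}
\label{app:examples}

In both examples, the measure of the points at distance $r$ from $\bar x$ is proportional to $r\,dr$, with $r\le2$ on the sphere. Thus $p\propto e^{-r/\sigma}$ has $\av{r^2}\le6\sigma^2$ and satisfies Eq.~\ref{eq:p}. One may also obtain $x$ as the outcome of a coherent-state measurement on this mixture, provided $\epsilon\le\sigma/2$. The root-mean-square distance is then at most $\sqrt6\,\sigma+\epsilon\le3\sigma$. The first condition in Eq.~\ref{eq:p} survives because $|\langle x|y\rangle|^2$ is invariant under translations (rotations), and one of these carries $x$ to $y$ while moving no point by more than $d(x,y)$.

\subsection{A massive particle}

Let $\hat H_R^0=\hat P^2/2M+M\chi(\hat Q)$ with $|\chi''|\le\Omega^2$, and let the coupling be $\hat Q\otimes\hat V$ with $v=\|\hat V\|<\infty$. Put $\hat K=\hat P/M\Omega$. We use the coherent states of an oscillator of mass $M$ and frequency $\Omega$, labeled by $x=(Q,K)$, with the Euclidean distance and $d\mu=M\Omega\,dQ\,dK/2\pi\hbar$. Then $a(x)=Q$. The flow $\dot Q=\Omega K$, $\dot K=-\chi'(Q)/\Omega$ preserves $\mu$, is independent of $M$, and satisfies condition (i) with $L=e^{\Omega\tau}$.

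The Heisenberg equations have the same form, with an extra term $-\hat V/M\Omega$ in $d\hat K/dt$. Following the moment method of Ref.~\cite{GolsePaul2017}, define $\xi_t^2=\av{(\hat Q-Q_t)^2+(\hat K-K_t)^2}_t$, so that $\xi_0^2=\hbar/M\Omega$. Since $\|[\chi'(\hat Q)-\chi'(Q_t)]\psi\|\le\Omega^2\|(\hat Q-Q_t)\psi\|$, we have
\begin{equation}
|\dot\xi_t|\le\Omega\xi_t+\frac{v}{M\Omega},\qquad\xi_t\le e^{\Omega|t|}\Big(\xi_0+\frac{v}{M\Omega^2}\Big).
\end{equation}
A coherent-state measurement adds $\xi_0^2$ to the mean square distance. Taking $v=0$ for the free motion, we may therefore choose
\begin{equation}
\epsilon^2=(1+e^{2\Omega\tau})\frac{\hbar}{M\Omega},\qquad\epsilon'=\epsilon+\frac{v\,e^{\Omega\tau}}{M\Omega^2}.
\end{equation}

\subsection{The Dicke model}
\label{app:spin}

Spin coherent states satisfy $a(x)=x$ and $|\langle y|x\rangle|^2=[(1+x\cdot y)/2]^{2J}$, and $\mu$ is uniform with total mass $2J+1$~\cite{Lieb1973}. Free evolution rotates them rigidly, so $L=1$. The left-hand side of Eq.~\ref{eq:width1} is $[J(J+1)-J^2]/J^2=1/J$, and that of Eq.~\ref{eq:width2} is $2/(J+1)$. Both are at most $4/N$. Since $d\le2$, Eq.~\ref{eq:Hellinger} and the triangle inequality allow $\epsilon'=\epsilon+2\delta$. This proves Eq.~\ref{eq:eps-spin}.

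Under any prescribed drive with $|a_1|\le1$, the field remains a displaced thermal state. Its displacement obeys $\dot\alpha=-i\omega_c\alpha-iga_1$ with $|\alpha(0)|\le g/\omega_c$, so $|\alpha|\le g/\omega_c+g\tau$. The unitary $e^{iu\hat H_S}$ rotates $\alpha$ about a center of modulus at most $g/\omega_c$, after which $|\alpha|\le g(\tau+3/\omega_c)$. Equation~\ref{eq:v} follows from $\av{(\hat b+\hat b^\dagger)^2}\le2\bar n+1+4|\alpha|^2$.

\subsection{The exponential work average in the Dicke model}
\label{app:UI}

Here $C$ denotes constants independent of $N$, $x$, and $n$. Let $\hat W=\hat b^\dagger\hat b+1$. The operator $\hat W^{-1}[\hat b+\hat b^\dagger,\hat W^2]\hat W^{-1}$ is bounded and $\|\hat J_x/J\|=1$, so $|d\av{\hat W^2}/dt|\le C\av{\hat W^2}$ under the exact dynamics. Hence $\|\hat W^{-1}\hat U\hat W\|=\|\hat W\hat U^\dagger\hat W^{-1}\|\le C$. The same argument applies to the displacement operators, of amplitude at most $g/\omega_c$, that map Fock states to $\ket{E_n^x}$. Combining these bounds,
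\begin{equation}
\int d\mu(x')\sum_m\frac{\mathcal T[\Gamma]}{(m+1)^2}\le C\,\|\hat W^{-1}\Psi_{xn}\|^2\le\frac{C}{(n+1)^2}.
\end{equation}
We have $w=\Delta F_S+(m-n)\hbar\omega_c$ with $|\Delta F_S|\le\hbar g^2/\omega_c$. The Gibbs weight of $n$ times $e^{-\beta w}$ is therefore at most $Ce^{-\beta\hbar\omega_cm}\le C/(m+1)^2$. Records with $n\ge n_0$ thus contribute at most $C/n_0$ to $\av{e^{-\beta w}}_\F$, while $e^{-\beta w}$ is bounded on the remaining records. Hence $e^{-\beta w}$ is uniformly integrable, and convergence in distribution implies Eq.~\ref{eq:Dicke-Jar}.

\section{Derivation of the lower bound}
\label{app:lower}

\subsection{From the entropy change to a measurement error}

For a complex function $r\in L^2(\mu)$, define $\hat Y[r]=\int d\mu\,r(x)\hat\Pi_x$ and $\hat Z[r]=\int d\mu\,|r(x)|^2\hat\Pi_x$. Expanding $\int d\mu\,(r-\hat Y)^\dagger\hat\Pi_x(r-\hat Y)\ge0$, and doing the same for $r^*$, shows that
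\begin{equation}
\label{eq:Kadison}
\hat B\equiv\hat Z-\hat Y^\dagger\hat Y\ge0,\qquad\hat B'\equiv\hat Z-\hat Y\hat Y^\dagger\ge0 .
\end{equation}
These operators have the same finite trace. For a Hilbert--Schmidt operator $\hat X$, define the quadratic form
\begin{equation}
\label{eq:N}
\mathcal N(\hat X,r)\equiv\|\hat X\|_2^2+\int d\mu\,|r|^2-2\,\mathrm{Re}\Tr\{\hat X^\dagger\hat Y[r]\}=\|\hat X-\hat Y\|_2^2+\Tr\hat B .
\end{equation}
It is a mean square error, of the type used by Ozawa~\cite{Ozawa2003}, for estimating $\hat X$ by $r(x)$.

Let $\mathcal D(\tau)\equiv2-2\av{e^{-\Delta\phi/2}}_0$. The inequality $e^{-z}\ge1-z$ gives $\av{\Delta\phi}_0\ge\mathcal D(\tau)$, which is the first line of Eq.~\ref{eq:lower}. Equation~\ref{eq:Kadison} gives $\hat Y[\sqrt p]^2\le\hat\rho_R$, and since the square root is operator monotone, $\hat Y[\sqrt p]\le\sqrt{\hat\rho_R}$. Put $r_\tau=\sqrt{\ptr}$ and $\hat X_\tau=\hat U_R(\tau)\sqrt{\hat\rho_R}\,\hat U_R^\dagger(\tau)$. As $\hat Y[r_\tau]\ge0$,
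\begin{equation}
\av{e^{-\Delta\phi/2}}_0=\Tr\{\hat Y[r_\tau]\,\hat U_R(\tau)\hat Y[\sqrt p]\,\hat U_R^\dagger(\tau)\}\le\Tr\{\hat Y[r_\tau]\hat X_\tau\}.
\end{equation}
Both $\hat X_\tau$ and $r_\tau$ have unit norm, and therefore
\begin{equation}
\label{eq:DN}
\mathcal D(\tau)\ge\mathcal N(\hat X_\tau,r_\tau).
\end{equation}

\subsection{An inequality independent of the measurement}

Let $\hat\Lambda$ be any projector and $\hat\Lambda^\perp=\hat I_R-\hat\Lambda$. Put $c_+=\|\hat\Lambda\hat X\hat\Lambda^\perp\|_2$ and $c_-=\|\hat\Lambda^\perp\hat X\hat\Lambda\|_2$. We claim that
\begin{equation}
\label{eq:corner}
\mathcal N(\hat X,r)\ge\tfrac12(c_+-c_-)^2 .
\end{equation}
This is a quantitative form of the familiar fact that the two off-diagonal blocks of a normal matrix have equal Hilbert--Schmidt norms~\cite{BhatiaChoi2006}.

To prove it, define $y_\pm$ from $\hat Y$ in the same way as $c_\pm$ from $\hat X$. Then
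\begin{equation}
y_+^2-y_-^2=\Tr\{\hat\Lambda(\hat Y\hat Y^\dagger-\hat Y^\dagger\hat Y)\}=\Tr\{\hat\Lambda\hat B\}-\Tr\{\hat\Lambda\hat B'\}.
\end{equation}
Both terms on the right lie between $0$ and $\Tr\hat B$. Keeping only the off-diagonal blocks of $\hat X-\hat Y$ in Eq.~\ref{eq:N}, we obtain
\begin{equation}
\mathcal N\ge(c_+-y_+)^2+(c_--y_-)^2+|y_+^2-y_-^2| .
\end{equation}
If $y_+\ge y_-$, the last two terms add up to $c_-^2-2c_-y_-+y_+^2\ge(c_--y_+)^2$. Thus $\mathcal N\ge(c_+-y_+)^2+(c_--y_+)^2\ge\frac12(c_+-c_-)^2$. The other case is symmetric.

\subsection{The time average}

Let $\ket{i}$ be the eigenvectors of $(\hat H_R^0-\av{\hat H_R^0})/\Delta E$, with eigenvalues $e_i$, and put $\omega_{ji}=(e_j-e_i)\Delta E/\hbar$. The numbers $\pi_{ij}=|\langle i|\sqrt{\hat\rho_R}|j\rangle|^2$ form a symmetric probability distribution. Its marginals are the energy distribution of $\hat\rho_R$, so $\sum_{ij}\pi_{ij}e_i^2=1$. For a continuous spectrum, sums over $\pi_{ij}$ are read as integrals over the measure $\Tr\{\sqrt{\hat\rho_R}\,d\hat\Lambda_e\sqrt{\hat\rho_R}\,d\hat\Lambda_{e'}\}$, where $\hat\Lambda_e$ is the spectral projector onto scaled energies not exceeding $e$.

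Define $\hat X(\nu)=(2\pi T)^{-1/2}\int_0^Te^{-i\nu\tau}\hat X_\tau\,d\tau$, and define $r(\nu)$ likewise. For $\hat X=\hat X(\nu)$ and $\hat\Lambda=\hat\Lambda_e$ we have $c_\pm=c_e(\pm\nu)$, where
\begin{equation}
c_e(\nu)^2=\sum_{e_i\le e<e_j}\pi_{ij}\,f_T(\nu-\omega_{ji}),\qquad f_T(\nu)=\frac{2\sin^2(\nu T/2)}{\pi T\nu^2}.
\end{equation}
The kernel $f_T$ has unit integral and satisfies $\int_\omega^\infty f_T\,d\nu\le2/(\pi T\omega)$. Equation~\ref{eq:DN}, Plancherel's theorem, and Eq.~\ref{eq:corner} give, for every $e$,
\begin{equation}
\overline{\mathcal D}\equiv\frac1T\int_0^T\mathcal D(\tau)\,d\tau\ge\int_{-\infty}^{\infty}\mathcal N(\hat X(\nu),r(\nu))\,d\nu\ge\int_0^\infty[c_e(\nu)-c_e(-\nu)]^2\,d\nu .
\end{equation}
As $T\to\infty$, the right-hand side tends to $\frac12\|[\hat\Lambda_e,\sqrt{\hat\rho_R}]\|_2^2$, the Wigner--Yanase skew information~\cite{WignerYanase1963} of the energy cut.

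We integrate over $e$ with the weight $1/(1+e^2)$, whose total mass is $\pi$. Define
\begin{equation}
\mathcal M_\pm=\int\frac{de}{1+e^2}\int_0^\infty c_e(\pm\nu)^2\,d\nu,\qquad\mathcal M=\mathcal M_++\mathcal M_- .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}
\label{eq:DM}
\pi\overline{\mathcal D}\ge\mathcal M-2\sqrt{\mathcal M_+\mathcal M_-}\ge\mathcal M\big(1-2\sqrt{\mathcal M_-/\mathcal M}\big).
\end{equation}
With $\theta_i=\arctan e_i$, and using $\theta_j-\theta_i\le\hbar\omega_{ji}/\Delta E$ for $e_j>e_i$, we find
\begin{equation}
\label{eq:M}
\mathcal M=\frac12\sum_{ij}\pi_{ij}|\theta_j-\theta_i|,\qquad\mathcal M_-\le\sum_{e_i<e_j}\pi_{ij}\frac{2(\theta_j-\theta_i)}{\pi T\omega_{ji}}\le\frac{\hbar}{\pi T\Delta E}.
\end{equation}

\subsection{The time resolution}

It remains to bound $\mathcal M$ from below. Consider the overlap
\begin{equation}
\mathcal A\equiv\Tr\{\hat X_t\hat X_{t+\Delta t}\}=\sum_{ij}\pi_{ij}\cos(\omega_{ji}\Delta t)\ge0 .
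\end{equation}
We use an argument of Fleming~\cite{Fleming2001}. In the Hilbert--Schmidt inner product, $(\hat O-\av{\hat O}_t)\hat X_t$ has norm $\Delta O_t$ and is orthogonal to $\hat X_t$. Its overlap with $\hat X_{t+\Delta t}$ is therefore at most $\Delta O_t\sqrt{1-\mathcal A^2}$ in modulus. The same holds with the two times exchanged. Subtracting the two overlaps gives
\begin{equation}
|\av{\hat O}_{t+\Delta t}-\av{\hat O}_t|\,\mathcal A\le(\Delta O_t+\Delta O_{t+\Delta t})\sqrt{1-\mathcal A^2},
\end{equation}
so Eq.~\ref{eq:resolve} implies $\mathcal A\le1/\sqrt5$.

The maximum of $(1-\cos z)/|z|$ is less than $3/4$, so $(1-\cos z)^2\le\frac32|z|$. Moreover,
\begin{equation}
|e_j-e_i|=|\sin(\theta_j-\theta_i)|\sqrt{(1+e_i^2)(1+e_j^2)}\le|\theta_j-\theta_i|\Big(1+\frac{e_i^2+e_j^2}{2}\Big),
\end{equation}
and the last factor has mean $2$ under $\pi_{ij}$. By the Cauchy--Schwarz inequality,
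\begin{equation}
(1-\mathcal A)^2\le\frac{3\Delta E\Delta t}{2\hbar}\Big(\sum_{ij}\pi_{ij}\sqrt{|e_j-e_i|}\Big)^2\le\frac{3\Delta E\Delta t}{2\hbar}\,(2\mathcal M)\cdot2 .
\end{equation}
Since $(1-1/\sqrt5)^2/6>1/20$, it follows that $\mathcal M\ge\hbar/(20\Delta E\Delta t)$. Equation~\ref{eq:M} then gives $4\mathcal M_-/\mathcal M\le80\Delta t/\pi T\le26\Delta t/T$. Inserting both estimates into Eq.~\ref{eq:DM} proves Eq.~\ref{eq:lower} for $T\ge26\Delta t$. For smaller $T$ it follows from $\mathcal D\ge0$.

\subsection{Necessity of Eq.~\ref{eq:iff} in the presence of backaction}
\label{app:necessity}

Take any scheme for the Dicke model that obeys Eq.~\ref{eq:spread}. We repeat Appendix~\ref{app:compare} with $\ket{x}$ replaced by the Hilbert--Schmidt operator $\hat\Pi_x^{1/2}$, and with the reference field driven by the free mean value $\av{\hat A_1}_t$. After averaging over $p$, the left-hand side of Eq.~\ref{eq:width1} is replaced by $(\Delta A_1)^2\le s^2$. Equation~\ref{eq:v} still applies, because the drive has modulus at most one. The exact and free distributions of $(x,x')$ therefore differ by at most $2v\tau s/\hbar\to0$ in the $L^1$ norm.

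Suppose that $\Delta\phi\to0$ in probability under the exact dynamics for every $\tau$. The same is then true under the free dynamics. Since $\av{e^{-\Delta\phi}}_0\le1$, the variable $e^{-\Delta\phi/2}$ is uniformly integrable, so $\mathcal D(\tau)\to0$. As $0\le\mathcal D\le2$, dominated convergence gives $\overline{\mathcal D}\to0$ over one period. The second line of Eq.~\ref{eq:lower} gives $\overline{\mathcal D}\ge[1-O(\sqrt s)]/(80\pi Ns^2)$, and hence $Ns^2\to\infty$.

\twocolumngrid

\end{document}
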